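# Catching $k$ Grid Points in Sublinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute a minimum-perimeter convex polygon containing exactly $k$ points of $\mathbb Z^2$ in deterministic time $O(k^{3/5})$. The best previous bound was $O(k^{29/18+o(1)})$. Averaged over $k$, our running time is $k^{1/2}$ up to logarithmic factors. We also reduce the bound on the width of an annulus containing the optimal boundary from $O(k^{1/6})$ to $O(\sqrt{\log\log k})$, and we determine the second term in the asymptotics of the optimal perimeter.

## 1. Introduction

Let $L_k$ be the minimum perimeter of a convex polygon containing exactly $k$ points of $\mathbb Z^2$. A polygon attaining it is *$k$-optimal*. Throughout, $R=\sqrt{k/\pi}$.

### Previous results

The best results I know of are due to Har-Peled, Harb and He [1]. They improved an $O(k^3)$ dynamic program, derived from [2, 3], to a deterministic algorithm running in time $O(k^{29/18+o(1)})$. They proved that a $k$-optimal polygon has $\Theta(k^{1/3})$ vertices, that its boundary lies in an annulus of width $O(k^{1/6})$, and that
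$$2\sqrt{\pi k}-O(k^{-1/6})\le L_k\le 2\sqrt{\pi k}.$$

### New results

Like the algorithm of [1], ours compares sums of Euclidean lengths. Running times are for the real RAM, with unit-cost arithmetic, square roots and comparisons.

**Theorem 1.** There is a deterministic algorithm that computes a $k$-optimal polygon, with the following bounds.

- **(a)** It runs in time $O(k^{3/5})$ for every $k$.
- **(b)** Its running time averaged over $1\le k\le K$ is $O(K^{1/2}\log K\log\log K)$.
- **(c)** All of $L_1,\dots,L_K$ can be computed in total time $O(K\log K\log\log K)$. Afterwards, a $k$-optimal polygon for any $k\le K$ can be listed in optimal time $O(k^{1/3})$.

**Theorem 2.** Every $k$-optimal polygon lies between two concentric disks of radii $R\pm O(\sqrt{\log\log k})$.

By [1], an optimal polygon has an edge of length $\Omega(k^{1/4})$, which forces width $\Omega(1)$. So Theorem 2 is tight up to the factor $\sqrt{\log\log k}$.

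**Theorem 3.** We have $L_k=2\sqrt{\pi k}-(c_*+o(1))\,k^{-1/6}$, where
$$c_*=\frac{18}{2^{2/3}\pi^{5/6}}\;\mathrm B(\tfrac13,\tfrac13)\,\bigl|\zeta(-\tfrac13)\bigr|\approx 6.42 .$$
Here $\mathrm B$ is the beta function and $\zeta$ is the Riemann zeta function.

The authors of [1] suggest that time $O(k^{1/3})$ might be possible for a single $k$ without preprocessing. That remains open.

### Method and credit

We describe a polygon by the sizes of successive corner cuts of its bounding box. In these coordinates the perimeter is linear, the number of grid points is a separable function of the cuts, and convexity need not be imposed. The problem becomes a knapsack problem (Section 2). We show that its optimum is very close to the rounded cut sequence of a circle (Section 3). This permits a narrow dynamic program (Section 4).

The formula of Section 2 is in essence known in symplectic geometry. Hutchings [4] identified the numbers $L_k$ with ECH capacities. Choi and Cristofaro-Gardiner [5, Appendix] expressed ECH capacities of convex toric domains through corner cuts; see also [6, 7]. Such formulas were used to study asymptotics of capacities in [8, 9]. We give a direct elementary proof of the version we need.

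The dynamic program uses two known knapsack techniques: matrix searching for items of equal weight [10, 11], and processing items in an order that keeps the table short [12].

### Conventions

A *lattice polygon* is the convex hull of a nonempty finite subset of $\mathbb Z^2$. The perimeter of a segment is twice its length.

A nonempty compact convex set $P$ has support function $h_P(\xi)=\max_{p\in P}\langle p,\xi\rangle$. Cauchy's formula says $\operatorname{per}P=\int_{S^1}h_P$. Hence perimeter is strictly monotone under inclusion, and optimal polygons are lattice polygons. Deleting a vertex from the set of enclosed grid points shows that $L_k<L_{k+1}$.

We write $T(n)=n(n+1)/2$. In Sections 3–5, $k$ exceeds a suitable absolute constant. The algorithm handles smaller $k$ by exhaustive search.

## 2. Polygons as sequences of corner cuts

### 2.1 The Stern–Brocot forest

A *node* is a pair $(u,v)$ of integer vectors in the following forest. The four roots are $(e_1,e_2)$, $(e_2,-e_1)$, $(-e_1,-e_2)$ and $(-e_2,e_1)$. The children of $(u,v)$ are $(u,u+v)$ and $(u+v,v)$.

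It is classical that the nodes are exactly the pairs with $\det(u,v)=1$ that lie in a common closed quadrant. Every primitive vector off the axes equals $u+v$ for exactly one node.

The *defect* of a node is $\delta=|u|+|v|-|u+v|$. Let $\nu(t)$ be the number of nodes with $\delta\ge t$.

**Lemma 4.**

- **(a)** A child has a smaller defect than its parent.
- **(b)** $\nu(t)=O(t^{-2/3})$.
- **(c)** Summing over all nodes, $\sum\delta=8$ and $\sum\delta^2=8-2\pi$.

*Proof.* Since $|u|^2|v|^2-\langle u,v\rangle^2=1$,
$$\delta=\frac{2}{\bigl(|u||v|+\langle u,v\rangle\bigr)\bigl(|u|+|v|+|u+v|\bigr)} .$$
As $\langle u,v\rangle\ge0$, both factors in the denominator increase on passing to a child. This proves (a).

For (b), assume by symmetry that $|u|\le|v|$. The formula gives $\delta\le 1/(|u||v|^2)$. So $\delta\ge t$ forces $|u|\le |v|\le (t|u|)^{-1/2}$. For fixed $u$, the possible $v$ lie on a line at spacing $|u|$, so there are $O(t^{-1/2}|u|^{-3/2})$ of them. Summing over $u$ gives
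$$\#\{\text{nodes}:\ \delta\ge t,\ \min(|u|,|v|)\le U\}=O(t^{-1/2}U^{1/2}).\tag{1}$$
Taking $U=t^{-1/3}$ proves (b).

Part (c) is a theorem of Kalinin and Shkolnikov [13]: over the nodes of one quadrant, the two sums are $2$ and $2-\pi/2$. ∎

Number the nodes $(u_i,v_i)$ so that $\delta_1\ge\delta_2\ge\cdots$. By Lemma 4(a), parents precede children.

Let $\mathcal F_i$ be the subdivision of the plane into cones by the rays through $\pm e_1,\pm e_2$ and $u_1+v_1,\dots,u_i+v_i$. We call these vectors its *generators*. The cone spanned by $u_i,v_i$ belongs to $\mathcal F_{i-1}$ and is split in two in $\mathcal F_i$.

### 2.2 Codes

A *code* is a triple $(x,y,a)$. Here $x,y$ are positive integers, and $a=(a_1,a_2,\dots)$ is a finitely supported sequence of nonnegative integers. Define
$$N=xy-\sum_iT(a_i),\qquad \Lambda=2(x+y-2)-\sum_i a_i\delta_i .$$

A code determines an integer function $h$ on primitive vectors by
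$$h(-e_1)=h(-e_2)=0,\qquad h(e_1)=x-1,\qquad h(e_2)=y-1,$$
$$h(u_i+v_i)=h(u_i)+h(v_i)-a_i .$$
It also determines a compact convex set, possibly empty:
$$Q=\{p:\langle p,w\rangle\le h(w)\text{ for all primitive }w\}.$$
Let $h_i$ be the function on $\mathbb R^2$ that agrees with $h$ on the generators of $\mathcal F_i$ and is linear on each cone of $\mathcal F_i$.

Conversely, let $P$ be a lattice polygon, translated so that its bounding box is $[0,x-1]\times[0,y-1]$. Put
$$a_i=h_P(u_i)+h_P(v_i)-h_P(u_i+v_i).$$
These are nonnegative integers. Once $\mathcal F_n$ contains all edge normals of $P$, the function $h_P$ is linear on its cones, so $a_i=0$ for $i>n$. We call $(x,y,a)$ the *code of $P$*. For this code, $Q=P$ and $h_n=h_P$.

**Lemma 5.** Every code satisfies $|Q\cap\mathbb Z^2|\ge N$. If $Q\neq\emptyset$, then $\operatorname{per}Q\le\Lambda$. For the code of a lattice polygon, both are equalities.

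*Proof.* Fix $n$ with $a_i=0$ for all $i>n$.

*Grid points.* Let $Q_i$ be cut out by the inequalities for the generators of $\mathcal F_i$. The rectangle $Q_0$ contains $xy$ grid points. At step $i$, use the coordinates
$$\alpha=h(u_i)-\langle p,u_i\rangle,\qquad \beta=h(v_i)-\langle p,v_i\rangle .$$
They map $\mathbb Z^2$ bijectively onto $\mathbb Z^2$. We have
$$Q_{i-1}\setminus Q_i=Q_{i-1}\cap\{\alpha\ge0,\ \beta\ge0,\ \alpha+\beta<a_i\}.$$
The triangle on the right contains exactly $T(a_i)$ grid points, and is empty if $a_i=0$. Hence $Q=Q_n$ and $|Q\cap\mathbb Z^2|\ge N$.

Now suppose the code comes from $P$. For equality, we show that the whole triangle lies in $Q_{i-1}$. The polygon $P$ contains a point $p'$ with $\alpha=0$, and this point has $\beta\ge a_i$. Likewise it contains a point $p''$ with $\beta=0$ and $\alpha\ge a_i$.

Let $p_0$ be the point $\alpha=\beta=0$. Every generator $w=su_i+tv_i$ of $\mathcal F_{i-1}$ has $s\le0$ or $t\le0$. If $t\le0$, then $\langle p_0,w\rangle\le\langle p',w\rangle\le h(w)$. If $s\le 0$, the same holds with $p''$. Thus $p_0,p',p''\in Q_{i-1}$, and their convex hull contains the triangle.

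*Perimeter.* The integral of $h_0$ over $S^1$ is $\operatorname{per}Q_0=2(x+y-2)$. Let $p,q$ be the basis dual to $u_i,v_i$. Then $|p|=|v_i|$, $|q|=|u_i|$ and $|p-q|=|u_i+v_i|$. At $\xi=su_i+tv_i$ we have $s=\langle p,\xi\rangle$, $t=\langle q,\xi\rangle$, and
$$h_{i-1}(\xi)-h_i(\xi)=a_i\max(0,\min(s,t))=a_i\bigl[\max(0,s)+\max(0,t)-\max(0,s,t)\bigr].$$
The three terms in brackets are the support functions of the segment $[0,p]$, the segment $[0,q]$ and the triangle $0pq$. By Cauchy's formula, the bracket integrates to
$$2|p|+2|q|-(|p|+|q|+|p-q|)=\delta_i .$$
Therefore $\int_{S^1}h_n=\Lambda$.

Finally, $h_Q\le h_n$ on the generators, and hence everywhere by sublinearity of $h_Q$. For the code of a polygon, $h_Q=h_n$. ∎

**Proposition 6.** For every $k\ge1$,
$$L_k=\min\{\Lambda:\ (x,y,a)\text{ is a code with }N\ge k\}.$$
The minimizers are exactly the codes of $k$-optimal polygons. In particular, they have $N=k$. If a minimizer has $a_i=0$ for all $i>m$, then its polygon can be listed in time $O(m)$, given the first $m$ nodes.

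*Proof.* By Lemma 5, the code of a $k$-optimal polygon has $N=k$ and $\Lambda=L_k$.

Given any code with $N\ge k$, let $P=\operatorname{conv}(Q\cap\mathbb Z^2)$. It contains $k'\ge N\ge k$ grid points, so
$$L_k\le L_{k'}\le\operatorname{per}P\le\operatorname{per}Q\le\Lambda .$$
If $\Lambda=L_k$, then $k'=k$ and $P$ is $k$-optimal. Moreover, the continuous functions $h_P\le h_m$ have equal integrals, so they coincide. Thus the given code is the code of $P$.

To list $P$, traverse the first $m$ nodes depth first, computing $h$ on the way. For each cone $(u,v)$ of $\mathcal F_m$, in angular order, solve $\langle p,u\rangle=h(u)$ and $\langle p,v\rangle=h(v)$. Since $h_m=h_P$, the solutions are the vertices of $P$ in order, with repetitions. ∎

We call these minimizers *optimal codes*.

## 3. Optimal codes are close to a circle

### 3.1 An identity

An *item* is a pair $(i,j)$ of positive integers. It has *weight* $j$ and *profit* $\delta_i$. The item set
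$$X(a)=\{(i,j):j\le a_i\}$$
has total weight $\sum T(a_i)$ and total profit $\sum a_i\delta_i$. For $\rho>0$, define
$$X_\rho=\{(i,j):j\le\rho\delta_i\},\qquad c_\rho(a)=\sum_{(i,j)\in X(a)\triangle X_\rho}|j-\rho\delta_i| .$$
Thus $c_\rho(a)$ measures how far $a$ is from the sequence $(\lfloor\rho\delta_i\rfloor)_i$.

With $\{z\}$ denoting the fractional part, put
$$\psi(z)=\tfrac12\{z\}(1-\{z\}),\qquad E(\rho)=\sum_i\psi(\rho\delta_i).$$
The function $\psi$ is $\frac12$-Lipschitz and $\psi(0)=0$. By Lemma 4(c), $E$ is $4$-Lipschitz and $0\le E(\rho)\le4\rho$.

**Lemma 7.** For every code and every $\rho>0$,
$$\rho\Lambda=N+\pi\rho^2-E(\rho)-(x-2\rho)(y-2\rho)+c_\rho(a).\tag{2}$$

*Proof.* By definition,
$$\rho\Lambda-N=2\rho(x+y)-4\rho-xy+\sum_{(i,j)\in X(a)}(j-\rho\delta_i).$$
The summand $j-\rho\delta_i$ is nonpositive on $X_\rho$ and positive elsewhere. So the last sum equals $c_\rho(a)+\sum_{X_\rho}(j-\rho\delta_i)$.

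For $z\ge0$ we have $\sum_{j=1}^{\lfloor z\rfloor}(j-z)=\frac12(z-z^2)-\psi(z)$. Lemma 4(c) therefore gives
$$\sum_{X_\rho}(j-\rho\delta_i)=4\rho-(4-\pi)\rho^2-E(\rho).$$
Substituting gives (2). ∎

### 3.2 A nearly optimal code

Define $\gamma=\gamma(k)$ by
$$RL_k=2k-E(R)+\gamma.\tag{3}$$

**Lemma 8.** $\gamma\le O(\log\log k)$.

*Proof.* For $\ell\ge0$, the node $((1,0),(\ell,1))$ has defect
$$\varepsilon_\ell=1+\sqrt{\ell^2+1}-\sqrt{(\ell+1)^2+1}.$$
This sequence decreases, and $\varepsilon_\ell=1/(2\ell^2)+O(\ell^{-3})$. Hence $\varepsilon_{\ell-1}/\varepsilon_\ell=O(1)$ and $\varepsilon_{\ell-1}-\varepsilon_\ell=O(\varepsilon_\ell^{3/2})$.

*Step 1: short expansions.* Given $\tau\in[0,5]$, repeatedly subtract the largest $\varepsilon_\ell$ not exceeding the remainder. Stop when the remainder is at most $1/R$.

Each $\ell$ is used $O(1)$ times, because consecutive ratios are bounded. A remainder $z\in[\varepsilon_\ell,\varepsilon_{\ell-1})$ is replaced by one smaller than $\varepsilon_{\ell-1}-\varepsilon_\ell=O(z^{3/2})$. After $O(1)$ steps the remainder is below a small constant. From then on, each step replaces $z$ by at most $z^{5/4}$. So there are $O(\log\log k)$ steps.

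Consequently there is $G_0=O(\log\log k)$, independent of $\tau$, such that the multiplicities $n_\ell$ satisfy
$$\tau-\frac1R\le\sum_\ell n_\ell\varepsilon_\ell\le\tau,\qquad\sum_\ell T(n_\ell)\le G_0 .$$

*Step 2: rounding the circle.* Let $b_i=\lfloor R\delta_i\rfloor$ and $S=\sum T(b_i)$. By Lemma 4(c), $S\le(4-\pi)R^2+4R$, so $k+S\le(2R+1)^2$. Put
$$x=\bigl\lceil\sqrt{k+S}\,\bigr\rceil,\qquad t=x^2-k-S.$$
Then $0\le t\le4R+3\le5R$. The code $(x,x,b)$ has $N=k+t$ and $c_R(b)=0$. By (2), its value $\Lambda_0$ satisfies
$$R\Lambda_0\le 2k-E(R)+t .$$
If $t\le G_0$, Proposition 6 finishes the proof.

*Step 3: spending the surplus.* Otherwise, apply Step 1 to $\tau=(t-G_0)/R$. Increase the coordinate of the node $((1,0),(\ell,1))$ by $n_\ell$, for every $\ell$. Since $T(b+n)-T(b)=bn+T(n)$, the number $N$ falls by at most
$$R\sum n_\ell\varepsilon_\ell+\sum T(n_\ell)\le t .$$
So the new code still has $N\ge k$. Meanwhile $R\Lambda$ falls by $R\sum n_\ell\varepsilon_\ell\ge t-G_0-1$. By Proposition 6, $\gamma\le G_0+1$. ∎

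### 3.3 Proximity

**Proposition 9.** We have $\gamma\ge-O(1)$. For every optimal code and every $\rho$ with $|\rho-R|\le1$, the quantities
$$c_\rho(a),\qquad (x-2\rho)^2,\qquad (y-2\rho)^2$$
are all $O(\log\log k)$. The implied constants are absolute and effective.

*Proof.* By Lemma 8, choose $G=O(\log\log k)$ with $\gamma\le G$ and $1\le G\le R$. Substitute $N=k=\pi R^2$ and $\Lambda=L_k$ into (2), and use (3). For every $\rho>0$ we obtain
$$c_\rho(a)-(x-2\rho)(y-2\rho)+\pi(\rho-R)^2=\frac\rho R\gamma+\Bigl[E(\rho)-\frac\rho RE(R)\Bigr].\tag{4}$$
The bracket has absolute value at most $8|\rho-R|$, because $E$ is $4$-Lipschitz and $0\le E(R)\le4R$.

First take $\rho=\rho_0=(x+y)/4$, and write $\Delta=|\rho_0-R|$. Then $-(x-2\rho_0)(y-2\rho_0)=(x-y)^2/4$. Since $c_{\rho_0}(a)\ge0$,
$$\tfrac14(x-y)^2+\pi\Delta^2-8\Delta\le\frac{\rho_0}R\gamma\le G+\Delta .$$
Thus $\Delta$ and $|x-y|$ are $O(\sqrt G)$. It follows that $x$ and $y$ are both $2R+O(\sqrt G)$.

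The left side of the last display is at least $-16/\pi$, and $\rho_0/R\ge\frac12$ for large $k$. So $\gamma\ge-O(1)$.

For $|\rho-R|\le1$, equation (4) now gives $c_\rho(a)=O(G)$. ∎

**Proof of Theorem 2.** Let $P$ be $k$-optimal, with code $(x,y,a)$. Let $o$ be the center of its bounding box.

Suppose $|a_i-\lfloor R\delta_i\rfloor|=d$. Then node $i$ contributes at least $0+1+\dots+(d-1)$ to $c_R(a)$. By Proposition 9, there is therefore $M=O(\sqrt{\log\log k})$ such that
$$|a_i-R\delta_i|\le M\ \text{ for all } i,\qquad \Bigl|\frac{x-1}2-R\Bigr|\le M,\qquad\Bigl|\frac{y-1}2-R\Bigr|\le M .$$

Put $\phi(w)=h_P(w)-\langle o,w\rangle-R|w|$. Then $|\phi|\le M$ at $\pm e_1,\pm e_2$, and
$$\phi(u_i+v_i)=\phi(u_i)+\phi(v_i)-(a_i-R\delta_i).$$
The $\ell_1$ norm is additive within a quadrant. By induction,
$$|\phi(w)|\le M(2\|w\|_1-1)\le3M|w|$$
for every primitive $w$. By homogeneity and continuity, $|\phi|\le3M$ on the unit circle. Comparing support functions, $P$ lies between the disks with center $o$ and radii $R\pm3M$. ∎

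## 4. The algorithm

Let $r=\lceil R\rceil$. We build a table that depends only on $r$ and serves every $k$ with this value of $r$.

By Proposition 9, we can fix $\Gamma=\lceil C\log\log r\rceil\ge20$, with $C$ an absolute constant, so that every optimal code for every such $k$ satisfies
$$c_r(a)\le\Gamma,\qquad|x-2r|\le\sqrt\Gamma,\qquad|y-2r|\le\sqrt\Gamma.\tag{5}$$

### 4.1 Candidates

Give the item $(i,j)$ the *cost* $\theta=|j-r\delta_i|$. Give it the *signed weight* $\omega=-j$ if it lies in $X_r$, and $\omega=+j$ otherwise. Write $\operatorname{wt}$ and $\operatorname{pr}$ for weight and profit, and extend all four quantities additively to sets. For every finite item set $F$,
$$\operatorname{wt}(X_r\triangle F)=\operatorname{wt}(X_r)+\omega(F),\qquad
\operatorname{pr}(X_r\triangle F)=\operatorname{pr}(X_r)+\frac{\omega(F)-\theta(F)}r.\tag{6}$$

Let $m=\nu(1/(2r))+2\Gamma=O(r^{2/3})$. We use three terms.

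- A *candidate* is an item $(i,j)$ with $i\le m$ and $\theta\le\Gamma$.
- A candidate is *cheap* if $\theta<1$.
- A set $F$ of candidates is *admissible* if $\theta(F)\le\Gamma$.

Each node has at most $2\Gamma+1$ candidates, of which at most two are cheap. Every candidate has weight at most $r\delta_1+\Gamma\le r$. An admissible set contains at most $\Gamma$ candidates that are not cheap.

**Lemma 10.** For each $k$ served by $r$, some optimal code has $X(a)\triangle X_r$ admissible.

*Proof.* Sorting $a$ into nonincreasing order preserves $N$ and does not increase $\Lambda$. So some optimal code has $a_1\ge a_2\ge\cdots$. For $F=X(a)\triangle X_r$ we have $\theta(F)=c_r(a)\le\Gamma$.

If $a_i>0$ and $r\delta_i<\frac12$, then $(i,1)$ lies in $F$ and costs more than $\frac12$. There are at most $2\Gamma$ such $i$. The support of $a$ is an initial segment, so it lies in $\{1,\dots,m\}$. Items of $X_r$ also have $i\le m$. Hence $F$ consists of candidates. ∎

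By Lemma 4(a), the first $m$ nodes can be generated with a heap. The numbers $\lfloor r\delta_i\rfloor$ can be found by binary search, and they give $\operatorname{wt}(X_r)$ and $\operatorname{pr}(X_r)$. This preprocessing, together with listing and sorting the candidates, takes $O(r^{2/3}\log^2r)$ time.

### 4.2 The dynamic program

A *schedule* is an ordered partition $C_1,\dots,C_s$ of the candidates, together with numbers $1\le W_1\le\dots\le W_s$. These must satisfy
$$\operatorname{wt}\bigl(F\cap(C_1\cup\dots\cup C_\ell)\bigr)\le W_\ell$$
for every $\ell$ and every admissible $F$. The *length* of the schedule is $\sum_\ell g_\ell W_\ell$, where $g_\ell$ is the number of distinct weights in $C_\ell$.

We use the following standard consequence of the SMAWK algorithm [10]; see [11]. Let $A$ be an arbitrary sequence, with $+\infty$ allowed, and let $B$ be a convex sequence, both of length at most $n$. Then all values $\min_l\{A(t-l)+B(l)\}$, with minimizers, can be computed in $O(n)$ time.

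**Lemma 11.** Given a schedule of length $\mathcal L$, one can build a table in time $O(\mathcal L+r^{2/3}\log^2r)$. For every $k$ served by $r$, the table yields $L_k$ in time $O(\Gamma)$ and a $k$-optimal polygon in time $O(r^{2/3})$.

*Proof.* *Construction.* Split each class $C_\ell$ into at most $2g_\ell$ groups of equal signed weight. Process the groups class by class. While processing $C_\ell$, keep a table $D(t)$ indexed by the integers $|t|\le W_\ell$. Initially $D(0)=0$. All other entries, including those added when the range grows, start at $+\infty$. We maintain two invariants.

1. Each finite $D(t)$ is the cost of a recorded set of processed candidates with signed weight $t$.
2. $D(\omega(F))\le\theta(F)$ for every admissible set $F$ of processed candidates.

The definition of a schedule ensures that the index $\omega(F)$ is in range.

Consider a group of signed weight $\omega$. Let $B(l)$ be the sum of its $l$ smallest costs. Replace $D$ by
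$$D'(t)=\min_l\{D(t-l\omega)+B(l)\}.$$
This preserves invariant 1. It preserves invariant 2 because subsets of admissible sets are admissible.

The sequence $B$ is convex. Apply SMAWK to each residue class modulo $|\omega|$ that meets the table, truncating $B$ to the size of that class. The update then takes $O(W_\ell)$ time, so all updates take $O(\mathcal L)$ time. Each entry records its set by a pointer to a shared linked list of the choices with $l>0$. This costs constant time per entry.

*Computing $L_k$.* For each of the $O(\Gamma)$ pairs $(x,y)$ allowed by (5), put $t=xy-k-\operatorname{wt}(X_r)$. If $t$ is in range and $D(t)$ is finite, form the value
$$2(x+y-2)-\operatorname{pr}(X_r)-\frac{t-D(t)}r.\tag{7}$$
We claim that the smallest of these values is $L_k$.

Let $F$ be the set recorded at $t$. Put $X=X_r\triangle F$ and $a_i=\#\{j:(i,j)\in X\}$. A set of $a_i$ distinct positive integers has sum at least $T(a_i)$. Hence, by (6),
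$$\sum T(a_i)\le\operatorname{wt}(X)=xy-k.$$
So the code $(x,y,a)$ has $N\ge k$, and by (6) its value $\Lambda$ is (7). By Proposition 6, every value (7) is at least $L_k$.

Conversely, take the optimal code of Lemma 10, and let $F^*=X(a)\triangle X_r$ be its admissible set. Its pair $(x,y)$ is tried. Since it has $N=k$, we have $\omega(F^*)=t$. By invariant 2, the value (7) for this pair is at most $L_k$.

*Listing a polygon.* The code recovered from a minimizing entry is optimal, so it has $N=k$. This forces $\sum T(a_i)=\operatorname{wt}(X)$, that is, $X=X(a)$. By (5), the recorded set $F$ is then admissible, so $|F|\le2m+\Gamma$. We read off $a$ in time $O(m)$ and apply Proposition 6. ∎

It remains to find short schedules. Both schedules below can be constructed within the preprocessing time.

### 4.3 A schedule for the worst case

**Lemma 12.** For every $r$ there is a schedule of length $O(r^{6/5})$.

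*Proof.* The first class consists of the candidates that are not cheap and have weight at most $\sqrt r$. For it take $W=\Gamma\sqrt r$. It contributes at most $\Gamma r$ to the length.

Then, for $J=1,2,4,\ldots\le r$, take the class of all remaining candidates with weight in $[J,2J)$. Let $g(J)$ be its number of distinct weights. As its bound take
$$W(J)=\operatorname{wt}(\text{cheap candidates of weight}<2J)+\Gamma\max(\sqrt r,2J).$$
This is valid because an admissible set has at most $\Gamma$ members that are not cheap.

There are $O((r/J)^{2/3})$ cheap candidates with weight in $[J,2J)$. For $J=1$ this holds because $m=O(r^{2/3})$. For $J\ge2$ such a candidate has $r\delta_i\ge J/2$, so Lemma 4(b) applies. Summing a geometric series gives
$$W(J)=O\bigl(r^{2/3}J^{1/3}+\Gamma\sqrt r+\Gamma J\bigr).$$

*Classes with $2J\le\sqrt r$.* These contain only cheap candidates. Thus $g(J)=O(\min\{J,(r/J)^{2/3}\})$ and $W(J)=O(r^{2/3}J^{1/3})$. Hence
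$$g(J)W(J)=O\bigl(\min\{r^{2/3}J^{4/3},\ r^{4/3}J^{-1/3}\}\bigr).$$
Both expressions equal $r^{6/5}$ at $J=r^{2/5}$, and their minimum decays geometrically on either side. These classes contribute $O(r^{6/5})$.

*Classes with $2J>\sqrt r$.* Every candidate here has $r\delta_i\ge J-\Gamma\ge J/2$. Thus $g(J)=O(\Gamma(r/J)^{2/3})$. Since $J\le r$, we also have $W(J)=O(\Gamma r^{2/3}J^{1/3})$. These classes contribute
$$O\Bigl(\Gamma^2r^{4/3}\sum_{2J>\sqrt r}J^{-1/3}\Bigr)=O(\Gamma^2r^{7/6})=O(r^{6/5}).\qquad∎$$

### 4.4 A schedule for the average case

**Lemma 13.** There are schedules, one for each $r$, whose lengths $\mathcal L(r)$ satisfy
$$\sum_{Z\le r<2Z}\mathcal L(r)=O(Z^2\log Z\log\log Z).$$

*Proof.* For a candidate of weight $j$ and cost $\theta$, put $q=\min(r,j/\theta)$, where $j/0=\infty$. Make each candidate its own class, order the classes by increasing $q$, and take $W=2\Gamma q$. Since $q\ge1/\Gamma$, we have $W\ge1$.

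To check that this is a schedule, let $F$ be admissible. If $q<r$, every candidate processed so far has weight at most $q$ times its cost. So the processed part of $F$ weighs at most $q\Gamma$. If $q=r$, we bound the cheap members and the other members of $F$ separately:
$$\operatorname{wt}(F)\le\sum_{i\le m}2(r\delta_i+1)+\Gamma r\le16r+2m+\Gamma r\le2\Gamma r .$$

The length is $\mathcal L(r)=2\Gamma\sum q$, summed over the candidates. For a fixed item $(i,j)$, put $\tau=j/\delta_i$, which does not depend on $r$. Then
$$q=\min\Bigl(r,\ \frac{\tau}{|r-\tau|}\Bigr).$$
We sum $q$ over all candidates and all integers $r\in[Z,2Z)$.

- If $\tau>4Z$, then $q\le2$. Each $r$ has $O(\Gamma Z^{2/3})$ candidates, so these terms total $O(Z^2)$.
- If $\tau\le4Z$, then the sum of $q$ over $r$ is $O(Z\log Z)$, by the harmonic series. By Lemma 4(c), the number of such items is $\sum_i\lfloor4Z\delta_i\rfloor\le32Z$.

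The total is $O(Z^2\log Z)$. Multiplying by $2\Gamma=O(\log\log Z)$ proves the lemma. ∎

**Proof of Theorem 1.** Construct both schedules, and apply Lemma 11 to the shorter one. Let $\mathcal T(r)$ be the time to build the table and answer one query.

By Lemma 12, $\mathcal T(r)=O(r^{6/5})=O(k^{3/5})$. This proves (a).

The inputs $k\le K$ use only values $r\le r_0=\lceil\sqrt{K/\pi}\,\rceil$. Summing Lemma 13 over dyadic ranges gives
$$\sum_{r\le r_0}\mathcal T(r)=O(K\log K\log\log K).$$
Each $r$ serves $O(\sqrt K)$ values of $k$. Multiplying by this and dividing by $K$ proves (b).

For (c), build each table once and keep it. By Lemma 11, each value $L_k$ then costs $O(\log\log K)$ time, and each polygon costs $O(r^{2/3})=O(k^{1/3})$ time. ∎

## 5. The second term of the perimeter

Equation (3), Lemma 8 and Proposition 9 give
$$L_k=2\sqrt{\pi k}-\frac{E(R)}R+O\Bigl(\frac{\log\log k}{\sqrt k}\Bigr).\tag{8}$$
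To evaluate $E(R)$ we need the asymptotics of $\nu$. The next lemma corresponds to the pole at $2/3$ of the tropical zeta function studied by Kalinin, Lupercio and Shkolnikov [14].

We derive it from a theorem of Hooley [15]: the fractions $\mu/n$ with $0\le\mu<n$ and $\mu^2+1\equiv0\pmod n$, ordered by $n$, are equidistributed in $[0,1]$.

**Lemma 14.** As $t\to0$, we have $\nu(t)\sim\kappa\,t^{-2/3}$, where $\kappa=\frac6\pi\,2^{-2/3}\,\mathrm B(\frac13,\frac13)$.

*Proof.* For a node $(u,v)$, put $w=u+v$, $n=|w|^2$, $\mu=\langle u,w\rangle$ and $\xi=\mu/n$. Then $0<\mu<n$. Since $\det(u,w)=1$, we have $\mu^2+1=|u|^2n$.

This is the classical four-to-one correspondence between primitive representations of $n\ge2$ as a sum of two squares and roots of $\mu^2+1\equiv0\pmod n$. The number of primitive $w$ with $|w|^2\le Y$ is asymptotic to $6Y/\pi$. By Hooley's theorem, for each interval $I\subseteq[0,1]$,
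$$\#\{\text{nodes}:\ n\le Y,\ \xi\in I\}=\bigl(\tfrac6\pi|I|+o(1)\bigr)Y.\tag{9}$$

Fix $\epsilon\in(0,\frac12)$. We have $|u|^2=\xi^2n+1/n$ and $|v|^2=(1-\xi)^2n+1/n$. Hence, uniformly for $\xi\in[\epsilon,1-\epsilon]$,
$$\delta=\frac{1+o(1)}{2\xi(1-\xi)\,n^{3/2}}\qquad(n\to\infty).$$
Apply (9) on a fine partition of $[\epsilon,1-\epsilon]$. The number of nodes with $\xi$ in this range and $\delta\ge t$ is then asymptotic to
$$\frac6\pi(2t)^{-2/3}\int_\epsilon^{1-\epsilon}\bigl(\xi(1-\xi)\bigr)^{-2/3}\,d\xi .$$

If $\xi<\epsilon$, then $u$ is the shorter vector. Since $\mu\ge1$, we have $|u|\le\sqrt2\,\xi|w|\le3\epsilon|v|$. If also $\delta\ge t$, then $|u||v|^2\le1/t$, so $|u|^3\le9\epsilon^2/t$. By (1), there are $O(\epsilon^{1/3}t^{-2/3})$ such nodes. The case $\xi>1-\epsilon$ is symmetric. Letting $\epsilon\to0$ proves the lemma. ∎

**Proof of Theorem 3.** Lemma 14 gives $\delta_i\sim(\kappa/i)^{3/2}$. Since $0\le\psi(z)\le\min(\frac18,\frac z2)$, dominated convergence yields
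$$R^{-2/3}E(R)=\int_0^\infty\psi\bigl(R\,\delta_{\lceil sR^{2/3}\rceil}\bigr)\,ds\ \longrightarrow\ \int_0^\infty\psi\bigl((\kappa/s)^{3/2}\bigr)\,ds .$$
Substitute $z=(\kappa/s)^{3/2}$ and integrate by parts. The limit equals
$$\frac{2\kappa}3\int_0^\infty\psi(z)\,z^{-5/3}\,dz=\kappa\int_0^\infty\bigl(\tfrac12-\{z\}\bigr)z^{-2/3}\,dz=-3\kappa\,\zeta(-\tfrac13).$$
The last step uses the formula $\zeta(s)=s\int_0^\infty(\frac12-\{z\})z^{-s-1}\,dz$, valid for $-1<s<0$ [16, §2.1].

Insert this into (8) and use $R^{-1/3}=\pi^{1/6}k^{-1/6}$. The resulting constant is $3\kappa\,\pi^{1/6}|\zeta(-\frac13)|=c_*$. ∎
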